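\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\RV}{\texttt{LineRV}}

\title{How to meet asynchronously in any graph as if it were a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with different labels are placed in an unknown anonymous connected
graph, finite or infinite, and an adversary controls their speeds. Czyzowicz,
Labourel and Pelc proved that a deterministic algorithm can always make them
meet. In their algorithm each agent recursively simulates the other one, so
that the two routes become exact reverses of each other. We give a simpler
proof, with no simulation and no matching of routes. All agents compute the
same sequence of words, by a one-line formula that involves neither the graph
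nor the labels. The label only decides whether the current word is read forward
or backward. In a suitable phase, everything that both agents have done so far
lies along one path, and they head for its opposite ends. Rendezvous in planar
terrains follows as a corollary.
\end{abstract}

\section{Introduction}

\noindent{\bf The problem and the model.}
The rendezvous problem asks two mobile agents, dropped at different places of
an unknown environment, to find each other. We use the asynchronous model of
\cite{DGKKPV,CLP}.

In the \emph{graph scenario} the environment is a connected graph with finitely
or countably many nodes, whose degrees may be infinite. Edges are viewed as
non-crossing segments, and agents as points moving in them. Nodes have no names
and cannot be marked. The edges at each node carry distinct positive integers,
called \emph{ports}, and the two ports of an edge are unrelated. An agent can
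test whether a given number is a port at its current node, and it learns the
port by which it enters a node. The agents have distinct positive integer
\emph{labels} and run the same deterministic algorithm, with unbounded memory.
The only input of an agent is its own label.

The algorithm determines the \emph{route} of an agent, that is, the sequence of
edges it takes. The adversary determines its \emph{walk}: it picks times
$0=t_1<t_2<\cdots$, and during $[t_r,t_{r+1}]$ it moves the agent inside the
$r$-th edge of the route, from the first end to the second, in any continuous
manner. Pauses and backward motion are allowed. An algorithm \emph{guarantees
rendezvous} if, for all choices of the two walks, the agents are at some time
at the same point, which may be a node or a point inside an edge.

In the \emph{geometric scenario} the environment is a closed subset of the
plane, called a \emph{terrain}. The agents share a compass and a unit of
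length, and they see nothing. In one move an agent tries to traverse a segment
of a chosen direction and length. If the segment touches the boundary of the
terrain, the agent notices this at the first point of contact and goes back to
where the move began. Routes are sequences of segments, and walks and
rendezvous are defined as before.

\medskip
\noindent{\bf Our results.}
We give a new proof of the main theorem of Czyzowicz, Labourel and Pelc
\cite{CLP}: one deterministic algorithm guarantees rendezvous in every
connected graph, for all starting nodes and all pairs of distinct labels
(Theorem~\ref{graph}). We also derive its geometric form, for rational interior
starting points in any terrain with path-connected interior
(Theorem~\ref{terrain}). No earlier result on rendezvous is used. The
additional statements of \cite{CLP} about irrational starting points are not
treated here.

\medskip
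\noindent{\bf Discussion of the simplification.}
The proof in \cite{CLP} builds a \emph{tunnel}: an initial part of one route
that is, edge for edge, the reverse of an initial part of the other. Each agent
must therefore reproduce the entire past of its partner. It guesses both labels
and the two port sequences of a connecting path, tests the guess in the graph,
and then recursively runs the partner's algorithm, including the partner's own
simulations, from the node it has reached. The proof checks that this recursion
terminates, that it returns the partner's true route, and that the pieces fit
together.

None of this is needed. For the agents to meet, it is enough that their pasts
stay along a common path, \emph{no matter how they moved on it}. One
construction, independent of the labels, provides such a path for all possible
pasts at once. An agent then never has to know what its partner did, and it
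never has to find out whether a guess was right.

\medskip
\noindent{\bf Related work.}
De Marco et al.~\cite{DGKKPV} introduced the model and solved the problem on
the line, on rings, and in graphs with a known bound on the size. The general
case was settled in \cite{CLP}. The tunnel argument is the one presented in the
survey \cite{Pe} and reused for leader election in \cite{DP}, and we know of no
simpler earlier proof. Dieudonn\'e, Pelc and Villain \cite{DPV} achieved
polynomial cost in finite graphs, with a much longer analysis. Guilbault and
Pelc \cite{GP} studied agents without labels, and Bampas et al.~\cite{B+}
characterized the pairs of routes that force a meeting.

We borrow from \cite{CLP} the enumeration of guesses about a connecting path,
the final appeal to continuity, and the reduction of terrains to graphs.
Letting the label choose the directions of excursions is the usual way to break
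symmetry on a line, cf.~\cite{DGKKPV}. Our reversible commands are a variant of
rotation maps \cite{RVW} and of Kouck\'y's exploration sequences \cite{Ko}.
Words that begin and end with their predecessor are familiar as sesquipowers
\cite{Lo}. What is new, as far as we know, is the use of such words to put both
agents on one line.

\section{Preliminary notions and results}

Each agent keeps one integer register. Its \emph{state} is the pair $(x,p)$,
where $x$ is its current node and $p$ is the value of the register. There are
three \emph{commands}, each executable in every state:
\begin{itemize}
\item[$+$] increase $p$ by $1$;
\item[$-$] decrease $p$ by $1$;
\item[$\ast$] if $p$ is a port at $x$, traverse its edge and set $p$ to the
entry port; otherwise do nothing.
\end{itemize}
A \emph{word} is a finite sequence of commands. Executed from a state, it
\emph{traces} a path in the graph and \emph{leads} to a new state. Paths may
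repeat edges and may be empty. The \emph{reverse} $\inv{u}$ of a word $u$ is
obtained by reading $u$ backward and exchanging $+$ with $-$.

\begin{lemma}\label{undo}
If $u$ leads from state $\sigma$ to state $\tau$ and traces the path $P$, then
$\inv{u}$ leads from $\tau$ to $\sigma$ and traces $P$ backward. In particular,
$u\inv{u}$ and $\inv{u}u$ lead from every state to itself.
\end{lemma}

\begin{proof}
It suffices to consider one command. The commands $+$ and $-$ undo each other.
If $\ast$ traverses an edge, the register then holds the other port of this
edge, so a second $\ast$ goes back along it and restores the register. If
$\ast$ does nothing, so does a second $\ast$.
\end{proof}

\begin{lemma}\label{reach}
For any nodes $v$ and $w$, some word leads from $(v,0)$ to $(w,0)$.
\end{lemma}

\begin{proof}
Take a path from $v$ to $w$. For each of its edges, set the register to the
required port using $+$ and $-$, and execute $\ast$. At the end, reset the
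register to $0$.
\end{proof}

\section{Rendezvous in the graph scenario}

Fix a computable list $(\lambda_1,q_1),(\lambda_2,q_2),\dots$ of all pairs
consisting of a positive integer and a word. Let $U_0$ be the empty word, and
for $k\ge1$ put
\[
W_k=U_{k-1}\,\inv{U_{k-1}}\;q_k\;\inv{U_{k-1}}\,U_{k-1},
\qquad U_k=W_kW_k .
\]
These words are the same for all agents and all graphs. They have two
properties.
\begin{itemize}
\item[(A)] \emph{From any state, $W_k$ and $q_k$ lead to the same state.}
This follows from Lemma~\ref{undo}.
\item[(B)] \emph{For $m<k$, the word $W_k$ begins and ends with $U_m$.}
Indeed, each word of the sequence $U_0,W_1,U_1,W_2,U_2,\dots$ begins and ends
with the preceding one.
\end{itemize}

The idea of the algorithm is as follows. Suppose that $q_k$ leads from one
agent to the other. By (A), three consecutive copies of $W_k$ form a path with
the agents at its two inner junctions. By (B), no earlier excursion leaves this
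path. It remains to send the agents toward its opposite ends.

\medskip
\noindent{\bf Algorithm} \RV, for the agent with label $\ell$.
\begin{tabbing}
\quad\=1\quad\=\quad\=\kill
\>1\> set the register to $0$;\\
\>2\> {\bf for} phases $k=1,2,\dots$, until rendezvous, {\bf do}\\
\>3\>\> {\bf if} $\lambda_k=\ell$ {\bf then} execute $U_k\,\inv{U_k}$
        {\bf else} execute $\inv{U_k}\,U_k$.
\end{tabbing}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\draw[thick] (0,0)--(12,0);
\foreach \x/\n in {0/0,4/a,8/b,12/L}
  {\fill (\x,0) circle (2pt); \node[below] at (\x,-0.05) {$\n$};}
\node[above] at (4,0.05) {$v$};
\node[above] at (8,0.05) {$w$};
\node[below] at (2,0) {$\Gamma_1$};
\node[below] at (6,0) {$\Gamma_2$};
\node[below] at (10,0) {$\Gamma_3$};
\draw[<->,dashed] (2.8,0.7)--(5.2,0.7);
\draw[->] (4,1.05)--(12,1.05) node[midway,above] {agent $i$ executes $WW$};
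\draw[<->,dashed] (6.8,-0.8)--(9.2,-0.8);
\draw[->] (8,-1.15)--(0,-1.15)
  node[midway,below] {agent $j$ executes $\inv{W}\,\inv{W}$};
\end{tikzpicture}
\caption{The path $\Gamma$ drawn as a line. Dashed arrows show the range of the
earlier phases, and solid arrows show the first half of phase $k$.}
\label{fig}
\end{figure}

\begin{theorem}\label{graph}
In every connected graph, finite or countably infinite, Algorithm \RV\
guarantees rendezvous of any two agents with distinct labels, from any starting
nodes.
\end{theorem}

\begin{proof}
Let agents $i\ne j$ start at nodes $v\ne w$, that is, in the states
$\sigma=(v,0)$ and $\tau=(w,0)$. By Lemma~\ref{reach}, there is $k$ such that
$\lambda_k=i$ and $q_k$ leads from $\sigma$ to $\tau$. Put $W=W_k$. By (A) and
Lemma~\ref{undo}, $W$ leads from $\sigma$ to $\tau$, and $\inv{W}$ leads from
$\tau$ to $\sigma$ along the same path backward.

Let $\Gamma_1$ be the reverse of the path traced by $\inv{W}$ from $\sigma$,
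and let $\Gamma_2$ and $\Gamma_3$ be the paths traced by $W$ from $\sigma$ and
from $\tau$, respectively. Parametrize $\Gamma=\Gamma_1\Gamma_2\Gamma_3$ by an
interval $[0,L]$, one unit for each occurrence of an edge, and let $[a,b]$ be
the part corresponding to $\Gamma_2$ (see Fig.~\ref{fig}). We place $\sigma$ at
coordinate $a$ and $\tau$ at coordinate $b$. From either of these two states,
$W$ follows $\Gamma$ to the right and $\inv{W}$ follows $\Gamma$ to the left.

Consider a phase $m<k$. By (B), $U_m$ is a prefix of $W$ and $\inv{U_m}$ is a
prefix of $\inv{W}$. Hence an agent that starts this phase in $\sigma$ or
$\tau$ goes some way along $\Gamma$, to the right or to the left. By
Lemma~\ref{undo}, it then retraces its steps to the same coordinate and the
same state. So both agents stay on $\Gamma$ until phase $k$, and they start it
in $\sigma$ and $\tau$. In the first half of phase $k$, agent $i$ executes $WW$
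and goes from $a$ to $L$, while agent $j$ executes $\inv{W}\,\inv{W}$ and goes
from $b$ to $0$.

Now fix any two walks, and let $t^*$ be the first time at which one of the
agents completes the first half of its phase $k$. Up to this time both routes
consist of steps back and forth along $\Gamma$. Thus on $[0,t^*]$ the positions
of agents $i$ and $j$ are $\Gamma(x(t))$ and $\Gamma(y(t))$, for continuous
functions $x,y$ with values in $[0,L]$. We have $x(0)=a<b=y(0)$. At time $t^*$
either $x(t^*)=L$ or $y(t^*)=0$, and in both cases $x(t^*)\ge y(t^*)$. By the
intermediate value theorem, $x(t)=y(t)$ for some $t\le t^*$. At this time the
agents meet.
\end{proof}

\section{Rendezvous in the geometric scenario}

As in \cite{CLP}, we turn the terrain $T$ into a graph $H$. Fix coordinates
that agree with the compass and the unit of length, and a computable list
$z_1,z_2,\dots$ of all nonzero rational vectors, without repetitions. Every
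rational interior point $x$ of $T$ is a node of $H$, with ports $1,2,\dots$. If
the segment $[x,x+z_r]$ avoids the boundary of $T$, then it lies in the
interior, and port $r$ at $x$ leads to the node $x+z_r$. The entry port is the
index of $-z_r$. Otherwise, port $r$ leads to a new leaf, whose only port is
$1$. We locate this leaf at the first boundary point of the segment.

\begin{lemma}\label{conn}
If the interior of $T$ is path-connected, then $H$ is connected.
\end{lemma}

\begin{proof}
For each interior point $y$, choose an open disc $D_y\subseteq T$ centered at
$y$. The rational points of $D_y$ are pairwise adjacent in $H$, so they lie in
one component $c(y)$ of $H$. If $y'\in D_y$, then $D_y\cap D_{y'}$ contains a
rational point, so $c(y')=c(y)$. Thus $c$ is locally constant on a connected
set, and hence constant. Therefore all rational interior points lie in one
component, and every leaf is adjacent to one of them.
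\end{proof}

\begin{theorem}\label{terrain}
One deterministic algorithm guarantees rendezvous of any two agents with
distinct labels that start at rational interior points of any closed terrain
with path-connected interior.
\end{theorem}

\begin{proof}
The agents run Algorithm \RV\ in $H$. To take port $r$ at an interior point, an
agent tries to move by the vector $z_r$. It notices whether it hits the
boundary, so it always knows the available ports and its entry port. The only
edge at a leaf is the return move required by the model. Map every edge of $H$
linearly onto its segment in $T$. The walks of the agents in $T$ are then
images of walks in $H$. These meet by Lemma~\ref{conn} and
Theorem~\ref{graph}, and so do their images.
\end{proof}

\section{Conclusion}

Asynchronous rendezvous in an arbitrary connected graph comes down to two
agents crossing on a line. The sequence of commands of an agent is fixed before
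it sees the graph, and its label contributes one bit per phase.

In fact, the proof uses the labels only to obtain a phase in which $q_k$ leads
from the first agent to the second, the first reads $U_k$ forward, and the
second reads it backward. Every word occurs as $q_k$ for infinitely many $k$.
Hence, if the test in line 3 is replaced by an independent fair coin toss, such
a phase exists with probability $1$. This recovers the theorem of \cite{GP}
that randomized agents without labels can meet with probability $1$ in every
connected graph.

Like \cite{CLP}, we have addressed feasibility only, and the length of $U_k$
grows exponentially with $k$. This suggests the following question.
\begin{quotation}
Can a reduction to the line also give a short proof of the theorem of
\cite{DPV} that rendezvous in finite graphs is possible at polynomial cost?
\end{quotation}

\begin{thebibliography}{10}

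\bibitem{B+}
E. Bampas, L. Blin, J. Czyzowicz, D. Ilcinkas, A. Labourel,
M. Potop-Butucaru and S. Tixeuil,
On asynchronous rendezvous in general graphs,
Theoretical Computer Science 753 (2019), 80--90.

\bibitem{CLP}
J. Czyzowicz, A. Labourel and A. Pelc,
How to meet asynchronously (almost) everywhere,
Proc. SODA 2010; ACM Transactions on Algorithms 8(4) (2012); arXiv:1001.0890.

\bibitem{DGKKPV}
G. De Marco, L. Gargano, E. Kranakis, D. Krizanc, A. Pelc and U. Vaccaro,
Asynchronous deterministic rendezvous in graphs,
Theoretical Computer Science 355 (2006), 315--326.

\bibitem{DP}
D. Dereniowski and A. Pelc,
Leader election for anonymous asynchronous agents in arbitrary networks,
Distributed Computing 27 (2014); arXiv:1205.6249.

\bibitem{DPV}
Y. Dieudonn\'e, A. Pelc and V. Villain,
How to meet asynchronously at polynomial cost,
SIAM Journal on Computing 44 (2015); arXiv:1301.7119.

\bibitem{GP}
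S. Guilbault and A. Pelc,
Asynchronous rendezvous of anonymous agents in arbitrary graphs,
Proc. OPODIS 2011.

\bibitem{Ko}
M. Kouck\'y,
Universal traversal sequences with backtracking,
Journal of Computer and System Sciences 65 (2002), 717--726.

\bibitem{Lo}
M. Lothaire,
Algebraic Combinatorics on Words,
Cambridge University Press, 2002.

\bibitem{Pe}
A. Pelc,
Deterministic rendezvous algorithms,
arXiv:2303.10391.

\bibitem{RVW}
O. Reingold, S. Vadhan and A. Wigderson,
Entropy waves, the zig-zag graph product, and new constant-degree expanders,
Annals of Mathematics 155 (2002), 157--187.

\end{thebibliography}

\end{document}
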